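\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}
\title[Independence of Herglotz-Zagier type functions]{Mordell-Tornheim zeta functions and the independence of Herglotz-Zagier type functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

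\begin{abstract}
Dixit, Sathyanarayana and Guru Sharan decomposed the Mordell-Tornheim zeta function $\Theta(z,x)$ in terms of the Herglotz-Hurwitz function $\Phi(z,x)$. They asked for functional equations of $\Phi(z,x)$ and of Ishibashi's functions $\Phi_k(x)$ like those of the Herglotz-Zagier function. We prove that for non-integral $z$ their decomposition generates all functional equations of $\Theta$ and $\Phi$, and that $\Phi_k$ satisfies none when $k\geq2$. An equation may have any number of terms, algebraic arguments with positive real part, and arbitrary coefficients and remainder with countably many singularities. Dirichlet characters are allowed as well. For rational M\"obius arguments we obtain algebraic independence. At a positive integer $z=k$, every equation for $\Phi(k,x)$ has at least $2k$ terms, and equations with arguments in $\mathrm{GL}_2(\Z)$ exist exactly when $k\leq4$.
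\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Mordell-Tornheim zeta function considered in this paper is
\begin{equation*}
\Theta(z,x):=\sum_{m=1}^\infty\sum_{n=1}^\infty\frac{1}{mn(n+mx)^{z-1}}\qquad(\re(z)>1,\ x\in\C\setminus(-\infty,0]).
\end{equation*}
It was introduced by Dixit, Sathyanarayana and Guru Sharan \cite{DSS}, together with the Herglotz-Hurwitz function
\begin{equation*}
\Phi(z,x):=\sum_{m=1}^\infty\frac1m\left(\zeta(z,mx)-\frac{(mx)^{1-z}}{z-1}\right)\qquad(\re(z)>0).
\end{equation*}
Their decomposition theorem \cite[Theorem 1.3]{DSS} is the identity
\begin{equation}\label{decomp}
\Phi(z,x)+x^{1-z}\Phi\left(z,\frac1x\right)=\Theta(z,x)-\frac{1+x^{1-z}}{z-1}\zeta(z)+(x+x^{-z})\zeta(z+1),
\end{equation}
which continues $\Theta$ to $\re(z)>0$, $z\neq1$. The Herglotz-Zagier function is $F(x)=-\Phi(1,x)$. As $z\to1$, \eqref{decomp} yields the first of Zagier's equations \cite{Z}
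\begin{align}
F(x)+F\left(\frac1x\right)&=2F(1)+\frac12\log^2(x)-\frac{\pi^2(x-1)^2}{6x},\label{two}\\
F(x)-F(x+1)-F\left(\frac{x}{x+1}\right)&=-F(1)+\mathrm{Li}_2\left(\frac1{1+x}\right).\label{three}
\end{align}
Radchenko and Zagier \cite{RZ} found a further equation for $F$ for each Hecke operator. Vlasenko and Zagier \cite{VZ} extended \eqref{two} and \eqref{three} to the higher Herglotz functions.

Ishibashi's functions $\Phi_k(x)$ give the higher Laurent coefficients of the zeta function of an indefinite quadratic form \cite{I}. By \cite[Lemma 3.2]{DSS} they may be defined by
\begin{equation}\label{ishi}
\Phi_k(x)=(-1)^kk\,\partial_z^{k-1}\Phi(z,x)\big|_{z=1},
\end{equation}
so that $\Phi_1=F$. A central question of \cite{DSS} is whether \eqref{two} and \eqref{three} have analogues for $k\geq2$. The partial answer given there has two parts. The first is a two-term equation \cite[Theorem 3.4]{DSS} containing the unevaluated integrals
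\begin{equation*}
L_j^*(x):=\partial_z^jI(z,x)\big|_{z=1},\qquad I(z,x):=\frac1{\Gamma(z)}\int_0^\infty t^{z-2}\log\left(\frac{1-e^{-xt}}{1-e^{-t}}\right)\log\left(\frac{1-e^{-t}}{t}\right)dt.
\end{equation*}
The second is a three-term equation for the derivatives $\Phi_j'$ \cite[Theorem 3.8]{DSS}. The three-term equation for $\Theta$ \cite[Theorem 1.2]{DSS} also contains an unevaluated integral. Evaluating $L_j^*$ and finding a three-term equation for $\Phi(z,x)$ are among the open problems of \cite[Section 6]{DSS}.

Since then, limit formulas for more general Mordell-Tornheim series have been obtained in \cite{MOS,SS1}, and these have been related to two-term equations in \cite{SS2}. Banerjee and Mandal \cite{BM} found Hecke-type equations, again for the derivatives $\Phi_j'$. As far as we know, it has remained undecided whether $\Phi_k$ with $k\geq2$, or $\Phi(z,x)$ with non-integral $z$, satisfies any equation with an explicit remainder. We show that there is none.

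We use a very wide notion of an explicit function. A meromorphic function on a disc $\Delta$ is \emph{of closed form} if, for some countable set $S\subset\C$, it continues analytically along every path that starts in $\Delta$ and avoids $S$. These are Khovanskii's $\mathcal S$-functions \cite{Kh}. They form a field $\K$, which is stable under differentiation, integration, composition, and the solution of algebraic and linear differential equations. Thus $\K$ contains the elementary, hypergeometric, gamma and zeta functions, the polylogarithms, and everything built from them by these operations. Shrinking $\Delta$ does not affect the notion.

An \emph{admissible argument} is a non-constant algebraic function which is holomorphic and has positive real part on $\Delta$. A \emph{rational M\"obius map} is a fractional linear map with matrix in $\mathrm{GL}_2(\Q)$.

To include the character analogues in \cite{DSS}, let $\chi=(\chi_1,\chi_2)$ be a pair of primitive Dirichlet characters of arbitrary moduli. The character modulo $1$ is allowed, and is the only one not vanishing at $0$. Continue $L(z,a,\chi_2):=\sum_{n\geq0}\chi_2(n)(n+a)^{-z}$ in $z$, and put
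\begin{equation*}
\Phi(z,x;\chi):=\sum_{m=1}^\infty\frac{\chi_1(m)}{m}\left(L(z,mx,\chi_2)-\chi_2(0)\frac{(mx)^{1-z}}{z-1}\right),\qquad\Phi^{[j]}:=\partial_z^j\Phi.
\end{equation*}
By partial summation the bracket is $O(m^{-\re(z)})$, locally uniformly. Hence the sum is holomorphic for $\re(z)>0$ and $x\notin(-\infty,0]$. For trivial characters it is $\Phi(z,x)$. For primitive characters modulo $r>1$ it is a non-zero constant multiple of the Herglotz-type integral $J_{r,\bar\chi_1,\bar\chi_2}(z,x)$ of \cite{DSS}.

A \emph{term} is a quadruple $(z,j,\chi,g)$ with $\re(z)>0$, $j\geq0$ and $g$ admissible. We also use the word for the function $\Phi^{[j]}(z,g(x);\chi)$. A term is \emph{classical} if $j=0$ and $z\in\N=\{1,2,\dots\}$. A \emph{functional equation} is an identity
\begin{equation}\label{fe}
\sum_{i=1}^rf_i(x)\,\Phi^{[j_i]}(z_i,g_i(x);\chi^{(i)})=f_0(x)
\end{equation}
with $r\geq1$ distinct terms, where $f_0,\dots,f_r\in\K$ and $f_1,\dots,f_r\neq0$. Our first result is proved in Section \ref{linear}.

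\begin{theorem}\label{main}
\textup{(i)} Every term of a functional equation is classical.

\textup{(ii)} Every functional equation is a $\K$-linear combination of functional equations among its own terms, each of which has constant coefficients, a single value of $z$, and arguments related to one another by rational M\"obius maps.

\textup{(iii)} Conversely, for every $k\in\N$ and every $\chi$, the function $\Phi(k,x;\chi)$ occurs in a functional equation.
\end{theorem}

The equations in (ii) are characterized by the finite linear system \eqref{critk} below. The other terms in (iii) may carry different characters.

All the equations for $F$ recalled above have rational M\"obius arguments. For such arguments we also exclude non-linear relations, even over a much larger field. Let $\LL$ be the differential field generated over $\K$ by the classical terms and by the $x$-derivatives of all terms, the arguments being admissible rational M\"obius maps. It contains every $F(g(x))$ and every $\Phi_k'(g(x))$ with such a $g$.

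\begin{theorem}\label{alg}
The non-classical terms with rational M\"obius arguments are algebraically independent over $\LL$.
\end{theorem}

This is proved in Section \ref{algebraic}. The two theorems strengthen the decomposition theorem as follows.

\begin{corollary}\label{cor-theta}
Let $\re(z)>0$ and $z\notin\N$. The identities \eqref{decomp}, with $x$ replaced by admissible arguments $g$, generate all $\K$-linear relations among $1$ and the functions $\Theta(z,g)$, $\Phi(z,g)$. For rational M\"obius arguments they generate the ideal of all polynomial relations over $\LL$.

Moreover, for every $z\neq1$ with $\re(z)>0$, integers included, the function
\begin{equation}\label{theta3}
\Theta(z,x)-\Theta(z,x+1)-(x+1)^{1-z}\Theta\left(z,\frac{x}{x+1}\right)
\end{equation}
is not of closed form.
\end{corollary}

So the integral in \cite[Theorem 1.2]{DSS} has no closed form. The next corollary answers the question about Ishibashi's functions. It covers both of the relations which were considered improbable in \cite{DSS}.

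\begin{corollary}\label{cor-ishi}
\textup{(i)} No $\Phi_k$ with $k\geq2$ occurs in a functional equation.

\textup{(ii)} Write $\Theta(z,x)=\sum_{k\geq-2}\theta_k(x)(z-1)^k$. Then $\theta_1,\theta_2,\dots$ are algebraically independent over $\LL$, and so are $L_0^*,L_1^*,\dots$.

\textup{(iii)} For $k\geq2$, the functions $1$, $\Phi_k'(x)$, $\Phi_k'(x+1)$ and $\Phi_k'(x/(x+1))$ are linearly independent over $\K$.
\end{corollary}

The coefficients $\theta_{-2},\theta_{-1},\theta_0$ are evaluated in \cite[Theorem 1.1]{DSS}. By (ii), they are the only ones of closed form.

At the integers, $\Phi(z,x)$ by itself behaves as follows.

\begin{theorem}\label{integer}
Let $k\in\N$. A functional equation whose terms are all of the form $\Phi(k,g(x))$ has at least $2k$ terms, and this bound is attained for $k=1,2,3$. Such an equation with all its arguments given by matrices in $\mathrm{GL}_2(\Z)$ exists if and only if $k\leq4$.
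\end{theorem}

Consequently $z=1$ is the only point of $\re(z)>0$ at which $\Phi(z,x)$ has a two- or three-term equation. At $z=2$ we have, for $x>0$,
\begin{equation}\label{four}
\Phi(2,x)-\Phi(2,x+1)-\Phi\left(2,\frac{x}{x+1}\right)-\Phi\left(2,\frac{x+1}{x}\right)=2\zeta(2)-\zeta(3)\left(3+\frac2x+\frac{x^2}{(x+1)^2}\right).
\end{equation}

Our starting point is that $\partial_x\Phi(z,x)$ is essentially the Eisenstein period function of Lewis and Zagier \cite{LZ} of weight $z+1$; see \cite{BM}. Its functional equations acquire factors $(cx+d)^{z-1}$ when one tries to integrate them, and we show that the branching of these factors is an obstruction. We detect relations through singularities at rational points. This is in the spirit of \cite{RZ}, where the natural boundary of $F$ is established and identities between cotangent products are characterized by their poles.

\section{The derivative of $\Phi(z,x;\chi)$ as a sum over fractions}

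Throughout, $\re(z)>0$ and $w$ lies in the upper half-plane $\HH$. Powers are principal unless they have been continued analytically. We call a function \emph{elementary} if it is a finite sum of finite products
\[
a(z)r(w)\prod_{e}(w-e)^{k_ez}\qquad(e\in\Q,\ k_e\in\Z),
\]
with $a$ meromorphic in $\re(z)>0$ and $r$ rational. The sign $\equiv$ denotes equality modulo elementary functions. The Laurent coefficients in $z$ of an elementary function are of closed form, also after an algebraic substitution for $w$.

\subsection{The auxiliary integrals $E_{I,\rho}(z,w)$}

Fix $N\in\N$. A \emph{class} is a pair $\rho=(\rho_1,\rho_2)$ of residues modulo $N$ with $\gcd(\rho_1,\rho_2,N)=1$. Fractions $p/q$ are reduced, with $q>0$, and have class $\rho$ if $(p,q)$ is congruent to $\rho$.

Let $q$ be congruent to $\rho_2$. By M\"obius inversion, the number of fractions of class $\rho$ and denominator $q$ in an interval of length $l$ differs from $\delta_ql$ by at most the number $d(q)$ of divisors of $q$, where
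\[
\delta_q:=\frac qN\sum_{d\mid q,\ (d,N)=1}\frac{\mu(d)}d\geq\frac{\varphi(q)}N.
\]
In particular, for a fixed interval $J$ and large $Q$,
\begin{equation}\label{count}
\#\{p/q\in J\text{ of class }\rho:\ Q/2<q\leq Q\}\gg Q^2/\log Q.
\end{equation}
Let $\beta_q(t)$ be the $N$-periodic function given on $[0,N]$ by the number of fractions of class $\rho$ and denominator $q$ in $(0,t]$, minus $\delta_qt$. Summing over the positive $q$ congruent to $\rho_2$, put
\[
B_\rho(z,t):=\sum_{q}\beta_q(t)q^{-z-1}.
\]
This converges uniformly in $t$ and locally uniformly in $\re(z)>0$. As a function of $t$, it is therefore bounded and has one-sided limits everywhere. Its jump $s_\rho(z,t)$ is $q^{-z-1}$ if $t=p/q$ has class $\rho$, and is $0$ otherwise.

For an open interval $I$ with endpoints in $\Q\cup\{\pm\infty\}$, define
\[
E_{I,\rho}(z,w):=-(z+1)\int_IB_\rho(z,t)(w-t)^{-z-2}\,dt.
\]
This is holomorphic in $z$, and continues in $w$ along all paths in $\C\setminus\bar I$. The series
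\[
\sum_q\delta_qq^{-z-1}=\frac1N\sum_{(d,N)=1}\frac{\mu(d)}{d^{z+1}}\sum_{\substack{l\geq1\\ N\mid dl-\rho_2}}l^{-z}
\]
is meromorphic in $\re(z)>0$. Hence Stieltjes integration by parts gives
\begin{equation}\label{sumE}
\sum_{p/q\in I\text{ of class }\rho}(qw-p)^{-z-1}\equiv E_{I,\rho}(z,w)\qquad(\re(z)>1).
\end{equation}

\begin{lemma}\label{boundary}
Let $\eta\in I$ and $j,n\geq0$. As $w\to\eta$ non-tangentially, from either side and on any branch,
\[
\partial_z^j\partial_w^nE_{I,\rho}(z,w)=\frac{(-\log(w-\eta))^j}{(w-\eta)^{z+n+1}}\big\{(-1)^n(z+1)_n\,s_\rho(z,\eta)+o(1)\big\},
\]
where $(a)_n=a(a+1)\cdots(a+n-1)$.
\end{lemma}

\begin{proof}
We have $\partial_w^nE_{I,\rho}=(-1)^{n+1}(z+1)_{n+1}\int_IB_\rho(z,t)(w-t)^{-z-n-2}dt$. Replace $B_\rho(z,t)$ by $B_\rho(z,\eta+)$ for $t>\eta$, and by $B_\rho(z,\eta-)$ for $t<\eta$. Since $|w-t|\gg|w-\eta|+|t-\eta|$, the integral changes by $o(|w-\eta|^{-\re(z)-n-1})$. Evaluating the new integral, we find that
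\[
(w-\eta)^{z+n+1}\partial_w^nE_{I,\rho}(z,w)\longrightarrow(-1)^n(z+1)_n\,s_\rho(z,\eta),
\]
locally uniformly in $z$. By Cauchy's estimates the $z$-derivatives of the left side stay bounded. Leibniz's rule now gives the result.
\end{proof}

\subsection{M\"obius arguments}

Termwise differentiation gives
\begin{equation}\label{der}
\partial_x\Phi(z,x;\chi)\equiv-z\sum_{m,n\geq1}\frac{\chi_1(m)\chi_2(n)}{(mx+n)^{z+1}}\qquad(\re(z)>1).
\end{equation}
Let $g(w)=\lambda(w-\beta)/(w-\alpha)$ be a rational M\"obius map with finite pole $\alpha$ and finite zero $\beta$. For $\xi\in\Q$, put
\begin{equation}\label{txi}
t_\xi(z,w;g,\chi):=L(z+1,\chi_1\chi_2)\,\frac{\chi_1(m)\chi_2(n)\,g'(w)}{(mg(w)+n)^{z+1}}
\end{equation}
if $g(\xi)=-n/m$ with coprime $m,n\in\N$, and put $t_\xi:=0$ otherwise. Here $L(s,\chi_1\chi_2)=\sum_d\chi_1(d)\chi_2(d)d^{-s}$, which does not vanish for $\re(s)>1$.

\begin{lemma}\label{local}
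If $N$ is sufficiently divisible, then for all $\xi=p/q\neq\alpha,\beta$,
\[
t_\xi(z,w;g,\chi)=a(z)(w-\alpha)^{z-1}(qw-p)^{-z-1}.
\]
The function $a$ is holomorphic, and depends on $\xi$ only through its class and the component of $\R\setminus\{\alpha,\beta\}$ containing it.
\end{lemma}

\begin{proof}
We may assume $g(\xi)<0$. Choose $M\in\N$ such that the linear forms $\ell_1=M(p-\alpha q)$ and $\ell_2=M\lambda(p-\beta q)$ have integer coefficients. Then $(m,n)=(|\ell_1|,|\ell_2|)/D$, where $D=\gcd(\ell_1,\ell_2)$ divides the non-zero determinant of the two forms. For suitable $N$, the class therefore determines $D$. Together with the signs of $\ell_1$ and $\ell_2$, it also determines $\chi_1(m)\chi_2(n)$. Next,
\[
g'(w)=\frac{\lambda(\beta-\alpha)}{(w-\alpha)^2},\qquad mg(w)+n=\operatorname{sgn}(\ell_1)\frac{M\lambda(\beta-\alpha)}{D}\cdot\frac{qw-p}{w-\alpha}.
\]
It remains to check the branches. The number $\arg(g(w)-g(\xi))-\arg(w-\xi)+\arg(w-\alpha)$ is a multiple of $\pi$ and is continuous in $w$ and in real $\xi$. It is thus constant on each component.
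\end{proof}

Now take finitely many distinct pairs $(g_i,\chi^{(i)})$, where $g_i$ has finite pole $\alpha_i$ and finite zero $\beta_i$. Assume that no quotient $g_i/g_l$ is a negative constant; this holds for admissible arguments. Cut $\R$ at all the $\alpha_i,\beta_i$ into open intervals $I$, and choose $N$ so that Lemma \ref{local} applies to every pair. It provides functions $a_{i,I,\rho}(z)$.

Group the terms of \eqref{der} according to the ratio $n/m$. The ratios corresponding to the cut points and to $\xi=\infty$ contribute elementary functions. So \eqref{sumE} gives
\begin{equation}\label{key}
\partial_w\Phi(z,g_i(w);\chi^{(i)})\equiv-z(w-\alpha_i)^{z-1}\sum_{I,\rho}a_{i,I,\rho}(z)E_{I,\rho}(z,w),
\end{equation}
first for $\re(z)>1$, and then for $\re(z)>0$ by continuation.

A linear combination with constant coefficients of the functions $\Phi^{[j]}(z_0,g_i(w);\chi^{(i)})$, for various $z_0$, $j$ and $i$, can be written as
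\begin{equation}\label{Z}
Z(w)=\Res\sum_iR_i(z)\Phi(z,g_i(w);\chi^{(i)}).
\end{equation}
Here the $R_i$ are rational functions with poles in $\re(z)>0$, and $\Res$ is the sum of the residues at these poles. Only classical terms occur precisely when all the poles are simple and lie in $\N$. Put
\[
A_{\alpha,I,\rho}(z):=\sum_{i:\,\alpha_i=\alpha}R_i(z)a_{i,I,\rho}(z).
\]
Then, modulo Laurent coefficients of elementary functions,
\begin{equation}\label{Zprime}
Z'(w)=-\Res\sum_{\alpha,I,\rho}zA_{\alpha,I,\rho}(z)(w-\alpha)^{z-1}E_{I,\rho}(z,w).
\end{equation}

\begin{lemma}\label{weights}
\textup{(i)} Fix $z_0$, and consider the $i$ with $(\alpha_i,\beta_i)$ equal to a given pair $(\alpha,\beta)$. If these $g_i$ are negative on $I$, then the vectors $(a_{i,I,\rho}(z_0))_\rho$ are linearly independent.

\textup{(ii)} If $Z$ contains a non-classical term, then $(e^{2\pi iz}-1)A_{\alpha,I,\rho}(z)$ has a pole for some $\alpha,I,\rho$.
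\end{lemma}

\begin{proof}
(i) Write $g_i=r_ig$ with $r_i\in\Q_{>0}$. For coprime $m,n\in\N$, let $\phi_\chi(n/m):=\chi_1(m)\chi_2(n)m^{-z_0-1}$. If $g(\xi)=-u<0$, then
\[
t_\xi(z_0,w;rg,\chi)=L(z_0+1,\chi_1\chi_2)\,r^{-z_0}\phi_\chi(ru)\,\frac{g'(w)}{(g(w)+u)^{z_0+1}}.
\]
A linear dependence therefore gives constants $c_i$, not all zero, with
\begin{equation}\label{phirel}
\sum_ic_i\phi_{\chi^{(i)}}(r_iu)=0
\end{equation}
for all rational $u$ in an open interval $J\subset(0,\infty)$.

Take any $u\in\Q_{>0}$. Let $M$ be divisible by all the moduli and by the numerators and denominators of all the $r_iu$. By \eqref{count}, there are coprime $l_1,l_2\in\N$ in any prescribed unit classes modulo $M$ with $ul_2/l_1\in J$. For these,
\[
\phi_\chi(r_iul_2/l_1)=\chi_1(l_1)\chi_2(l_2)l_1^{-z_0-1}\phi_\chi(r_iu).
\]
Distinct pairs of primitive characters induce distinct characters of $((\Z/M\Z)^\times)^2$. Hence \eqref{phirel} holds for all $u\in\Q_{>0}$, separately for each $\chi$.

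Fix $\chi$, so that the $r_i$ are distinct. Restrict $u$ to the group generated by the primes $\ell$ occurring in the $r_i$. Put $X_\ell=\chi_2(\ell)$ and $Y_\ell=\chi_1(\ell)\ell^{-z_0-1}$. Then $\phi_\chi(u)$ is a product over $\ell$, in which the exponent $v$ of $\ell$ in $u$ contributes $X_\ell^{v}$ if $v>0$, $Y_\ell^{-v}$ if $v<0$, and $1$ if $v=0$. The operator
\[
f(u)\longmapsto(1+X_\ell Y_\ell)f(u)-X_\ell f(u/\ell)-Y_\ell f(\ell u)
\]
turns this factor into $1-X_\ell Y_\ell\neq0$ if $v=0$, and into $0$ otherwise. Apply all these operators to \eqref{phirel} and set $u=1/r_i$. This gives $c_i=0$ for every $i$, a contradiction.

(ii) Let a non-classical term occur at $z_0$, and let $e$ be the largest order of a pole of the $R_i$ there. Then $z_0\notin\N$ or $e\geq2$. Take an $i$ attaining $e$, and write $(\alpha,\beta)=(\alpha_i,\beta_i)$. Let $I,I'$ be the intervals adjacent to $\beta$, with $g_i<0$ on $I$. By Lemma \ref{local},
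\[
A_{\alpha,I,\rho}-A_{\alpha,I',\rho}=\sum_{l:\,(\alpha_l,\beta_l)=(\alpha,\beta)}R_l\,a_{l,I,\rho}.
\]
By (i), this has a pole of order $e$ at $z_0$ for some $\rho$. The factor $e^{2\pi iz}-1$ cannot remove it.
\end{proof}

\section{Functional equations with algebraic arguments}\label{linear}

\subsection{Linear independence of the auxiliary integrals}

The following lemma is a simple case of the determinant method of Bombieri and Pila \cite{BP}.

\begin{lemma}\label{det}
Let $h$ be a non-constant real-analytic function on an interval, and suppose that it is not a rational M\"obius map. Then on some subinterval there are only $O(H^{4/3})$ points $t$ for which both $t$ and $h(t)$ are fractions with denominator at most $H$.
\end{lemma}

\begin{proof}
If $1,t,h,th$ are linearly dependent, then $h$ is a M\"obius map. As it is not rational, it takes at most two rational points to rational points. Otherwise, work near a point where the Wronskian of these four functions is non-zero. There
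\[
\big|\det\big(1,\ t_i,\ h(t_i),\ t_ih(t_i)\big)_{1\leq i\leq4}\big|\asymp\prod_{i<l}|t_i-t_l|.
\]
For four distinct points of the kind being counted, the left side is non-zero, and hence at least $H^{-8}$. So the four points span an interval of length $\gg H^{-4/3}$.
\end{proof}

\begin{proposition}\label{free}
Let $h_1,\dots,h_s:\Delta\to\HH$ be non-constant algebraic functions, no two of which are related by a rational M\"obius map. For each $c$, let $\mathcal I_c$ be a finite family of disjoint open intervals other than $\R$, with endpoints in $\Q\cup\{\pm\infty\}$. Fix $N$. Then $1$ and the functions
\begin{equation}\label{family}
(\partial_z^j\partial_w^nE_{I,\rho})(z,h_c(x)),
\end{equation}
taken over all $c$, $I\in\mathcal I_c$, $\rho$, $\re(z)>0$ and $j,n\geq0$, are linearly independent over $\K$.
\end{proposition}

\begin{proof}
Suppose that a combination of finitely many of the functions \eqref{family}, with non-zero coefficients in $\K$, lies in $\K$. We first continue this relation to an arc on which some of them are singular.

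Regard $\Delta$ as a subset of a compact connected Riemann surface $X$ on which $x$ and all the $h_c$ are meromorphic. Let $\Sigma$ be the union of the sets $h_c^{-1}(\bar I)$ over the pairs $(c,I)$ in the relation, closures being taken in the Riemann sphere. This set is closed, semi-algebraic and of dimension one. So, apart from finitely many points, it is a smooth analytic curve. Let $\Omega$ be the component of $X\setminus\Sigma$ containing $\Delta$. Its boundary is infinite, because $\Sigma$ is infinite and a finite set cannot disconnect $X$.

Choose a smooth point $P$ of $\Sigma$ on this boundary at which each $h_c$ is finite, unramified, and different from the endpoints of the intervals. Call $(c,I)$ \emph{active} if it occurs in the relation and $h_c(P)\in I$. Some pair is active, and for each $c$ at most one $I$ is active. Take a coordinate $u$ near $P$ in which $\Sigma$ is a real segment and the upper half-disc lies in $\Omega$. Each active $h_c$ is real on this segment.

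Avoiding a countable set, we can continue the relation through $\Omega$ to a point of the segment. After shortening the segment, the coefficients are holomorphic and non-zero along it. The right side and the inactive functions are holomorphic there too. For $u_0$ on the segment, Lemma \ref{boundary} shows that an active summand at $u=u_0+iy$ equals
\[
y^{-z-n-1}\log^j(1/y)\big\{C(u_0)s_\rho(z,h_c(u_0))+o(1)\big\}\qquad(y\to0^+).
\]
The function $C$ depends on the summand, and is continuous and nowhere zero.

Keep the active summands with the largest $\re(z)+n$, and among them those with the largest $j$. Their main terms give a trigonometric polynomial in $\log y$ which tends to zero, so all its coefficients vanish. Thus there is a non-empty set $T$ of active summands, with common values of $z+n$ and of $j$, such that
\begin{equation}\label{jumps}
\sum_TC(u_0)s_\rho(z,h_c(u_0))=0\qquad\text{for every }u_0.
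\end{equation}

A member of $T$ is determined by $(c,\rho,z)$, and the values of $z$ in $T$ differ by integers. Choose a member $(c_0,\rho_0,z_0)$ with $\sigma:=\re(z_0)+1$ least. Apply Lemma \ref{det} successively to $h_c\circ h_{c_0}^{-1}$ for the other active $c$, with $H=Q^{5/4}$. This excludes $O(Q^{5/3})$ points of a fixed subinterval. By \eqref{count}, for large $Q$ there is a point $u_0$ with two properties:
\begin{itemize}
\item $h_{c_0}(u_0)$ is a fraction of class $\rho_0$ with denominator in $(Q/2,Q]$;
\item every other active $h_c(u_0)$ is irrational or has denominator greater than $Q^{5/4}$.
\end{itemize}
At this point the chosen summand of \eqref{jumps} has size $\gg Q^{-\sigma}$. The other summands with $c=c_0$ vanish if $\rho\neq\rho_0$, and are $O(Q^{-\sigma-1})$ otherwise. Those with $c\neq c_0$ are $O(Q^{-5\sigma/4})$. This contradicts \eqref{jumps}.
\end{proof}

\subsection{Determination of the functional equations}

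\begin{proof}[Proof of Theorem \textup{\ref{main}}]
Let $Y_1,\dots,Y_r$ be distinct terms. Sort their arguments into orbits under rational M\"obius maps. After shrinking $\Delta$, we can choose representatives $h_c:\Delta\to\HH$ such that each argument, as a function of $w=h_c$, has a finite zero and a finite pole. Apply the construction leading to \eqref{key} to each orbit.

Let $\mathscr M$ be the $\K$-span of $1$ and the resulting functions \eqref{family}. It is stable under $d/dx$ and contains every $Y_i'$. Hence the $\K$-space
\[
V:=\Big\{(f_i)\in\K^r:\ \sum_if_iY_i\in\mathscr M\Big\}
\]
is stable under differentiation. The derivative of a vector in its reduced echelon basis vanishes at all the pivots, and so is zero. Thus $V$ has a basis of constant vectors.

Let $(c_i)\in V$ be constant, and put $Y=\sum c_iY_i\in\mathscr M$. By \eqref{Zprime}, the derivative $Y'$ involves only functions \eqref{family} with $n=0$. If $Y$ were not in $\K$, then differentiating its summands with the largest $n$ would contradict Proposition \ref{free}. So $Y\in\K$.

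Write the part of $Y$ belonging to each orbit in the form \eqref{Z}. By \eqref{Zprime} and Proposition \ref{free}, we have $Y'\in\K$, or equivalently $Y\in\K$, if and only if for every orbit and all $I,\rho$,
\begin{equation}\label{crit}
\sum_\alpha A_{\alpha,I,\rho}(z)(w-\alpha)^{z-1}\quad\text{has no pole in }z,\text{ identically in }w.
\end{equation}
This is a separate condition for each orbit and each pole. Now continue $w$ once around a single $\alpha$ and subtract. We find that $(e^{2\pi iz}-1)A_{\alpha,I,\rho}(z)$ has no pole. By Lemma \ref{weights}(ii), $Y$ contains only classical terms. The coefficient vector of \eqref{fe} lies in $V$, so (i) and (ii) follow.

For (iii), let $v=x+l$ with $l\in\N$. In \eqref{der}, the multiples of $v$ contribute an elementary function. Each remaining form $mx+n$ is $(m'u+n'v)/l$ with $m',n'\in\N$, where $u=x$ if $n<lm$ and $u=1$ if $n>lm$. In either case the weight is a periodic function of $(m',n')$, taken to be zero when the form is not integral.

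Every periodic function on $\N$ is a linear combination of functions $m\mapsto\psi(m/d)$, where $\psi$ is a primitive character and the value is zero for $d\nmid m$. To see this, split according to the greatest common divisor of $m$ and the period, expand in characters, and remove the imprimitivity by M\"obius inversion. Also, $(u/v)'$ is a non-zero constant multiple of $v^{-2}$. So \eqref{der} gives
\[
(x+l)^{z-1}\partial_x\Phi(z,x;\chi)\equiv\partial_xW_l(z,x),
\]
where $W_l$ is a finite combination, with coefficients entire in $z$, of functions $\Phi(z,ru/v;\chi')$ with $r\in\Q_{>0}$ and $u\in\{x,1\}$. This continues to $\re(z)>0$. Choose constants $c_l$ with $\sum_{l=1}^kc_l(x+l)^{k-1}=1$. Then $\Phi(k,x;\chi)-\sum_lc_lW_l(k,x)$ has its derivative in $\K$, and hence lies in $\K$. None of the arguments $ru/v$ equals $x$, which proves (iii).
\end{proof}

For $R_i=c_i/(z-k)$, the criterion \eqref{crit} says that $\sum_ic_i\Phi(k,g_i(w);\chi^{(i)})$ is of closed form if and only if
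\begin{equation}\label{critk}
\sum_ic_i\,a_{i,I,\rho}(k)\,(w-\alpha_i)^{k-1}=0\quad\text{in }\C[w],\text{ for all }I,\rho.
\end{equation}

\section{Algebraic independence}\label{algebraic}

We shall twice use the following theorem of Ostrowski \cite{O} and Kolchin \cite{Ko}. \emph{Let $L\supset\C$ be a differential field of meromorphic functions on a domain, and let $y_1,\dots,y_r$ be meromorphic with $y_i'\in L$. If the $y_i$ are algebraically dependent over $L$, then a non-trivial $\C$-linear combination of them lies in $L$.}

\subsection{Expansions at infinity}

In this subsection we write $\tau$ for $w$, and put $\omega:=e^{2\pi i\tau/N}$ and $\kappa_n:=2\pi n/N$. Let $\G$ consist of the functions which, for some $R>0$, are holomorphic and of at most polynomial growth in
\[
S_R:=\{\tau:\ |\arg(\tau-R)|<3\pi/4\}.
\]
We allow $R$ to be increased at will. Then $\G$ is an integral domain, stable under differentiation and integration. The next lemma is a form of Watson's uniqueness theorem.

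\begin{lemma}\label{watson}
Let $f\in\G$. If for all large $R$ the function $f(R+iy)$ decays exponentially as $y\to+\infty$, then $f=0$.
\end{lemma}

\begin{proof}
After dividing by a power of $\tau$, we may assume $|f|\leq1$ on the closure of $S_R$. For $C>0$, the function $f(\tau)\exp(C(\tau-R)^{2/3})$ has modulus at most $1$ on the boundary, and is bounded on the ray $R+iy$. This ray cuts $S_R$ into two sectors of opening less than $3\pi/2$. By the Phragm\'en-Lindel\"of principle the function is bounded in both, and therefore has modulus at most $1$ in $S_R$. Let $C\to\infty$.
\end{proof}

Say that $f$ has \emph{coefficients} $f_0,f_1,\ldots\in\G$ if
\[
f-\sum_{n\leq M}f_n\omega^n=O(|\omega|^{M+1/2})
\]
for every $M$, on each ray $R+iy$ with $R$ large and $y\to+\infty$. By Lemma \ref{watson} the coefficients are unique. They multiply as power series do. In particular, $\omega$ is transcendental over the fraction field of $\G$.

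Let $\A$ be the ring of finite sums $\sum fP(\omega)$, where $f\in\G$ and $P$ is holomorphic in the unit disc. It is stable under differentiation. The coefficients of an element of $\A$ span a finite-dimensional space, and they all vanish only if the element is zero.

Let $I_+$ be the interval in \eqref{key} which is unbounded to the right, and let $\widehat B_\rho(z,n)$ be the coefficient of $e^{i\kappa_nt}$ in the Fourier series of $B_\rho(z,t)$.

\begin{lemma}\label{expansion}
Let $Z$ be as in \eqref{Z}. Then $Z'\in\A$, and for $n\geq1$ its $n$th coefficient is
\begin{equation}\label{un}
u_n(\tau)=-2\pi\kappa_n\Res\sum_{\alpha,\rho}A_{\alpha,I_+,\rho}(z)\widehat B_\rho(z,n)\frac{(-i\kappa_n)^z(\tau-\alpha)^{z-1}}{\Gamma(z)}.
\end{equation}
The function $Z$ has coefficients $b_n\in\G$, and $b_n\omega^n=-\int_\tau^{i\infty}u_n(t)e^{i\kappa_nt}dt$ for $n\geq1$. If $Z$ contains only classical terms, then $Z\in\A$.
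\end{lemma}

\begin{proof}
For $I\neq I_+$ and large $R$, we have $|\tau-t|\gg1+|t|$ when $\tau\in S_R$ and $t\in I$. So $E_{I,\rho}$ and its $z$-derivatives lie in $\G$. The Laurent coefficients of elementary functions lie in $\G$ too. For the remaining interval, use $E_{I_+,\rho}=E_{\R,\rho}-\sum_{I\neq I_+}E_{I,\rho}$.

For $\re(s)>1$ and $\tau\in\HH$, the integral $\int_\R e^{i\kappa t}(\tau-t)^{-s}dt$ vanishes if $\kappa\leq0$, and equals $2\pi(-i)^s\kappa^{s-1}e^{i\kappa\tau}/\Gamma(s)$ if $\kappa>0$. Hence the periodic function $E_{\R,\rho}$ has the Fourier expansion
\[
E_{\R,\rho}(z,\tau)=\frac{2\pi}{\Gamma(z+1)}\sum_{n\geq1}\kappa_n(-i\kappa_n)^z\widehat B_\rho(z,n)\omega^n.
\]
Substituting in \eqref{Zprime} gives \eqref{un}. It also shows that, for some $u_0\in\G$, the function $Z'-u_0$ is a finite sum of products
\[
(\tau-\alpha)^{z_0-1}\log^j(\tau-\alpha)P(\omega),\qquad P(0)=0.
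\]
Thus $Z=b_0-\int_\tau^{i\infty}(Z'-u_0)$ with $b_0\in\G$ a primitive of $u_0$, and we may integrate termwise. Rotating the path, we get
\begin{equation}\label{bn}
b_n(\tau)=-\int_0^{\infty e^{\pi i/4}}u_n(\tau+t)e^{i\kappa_nt}\,dt.
\end{equation}
This lies in $\G$, since $\tau+t$ stays in $S_R$. For classical terms, the factors in front of $P(\omega)$ are polynomials. Finitely many integrations by parts then show that $Z\in\A$.
\end{proof}

\subsection{The obstruction to algebraic relations}

\begin{proof}[Proof of Theorem \textup{\ref{alg}}]
Suppose the theorem is false. By the Ostrowski-Kolchin theorem, a non-trivial constant combination $Z$ of non-classical terms lies in $\LL$. So
\begin{equation}\label{VZU}
VZ=U,\qquad V\neq0,
\end{equation}
where $U$ and $V$ are polynomials over $\K$ in finitely many generators of $\LL$ and their derivatives. After shrinking $\Delta$ and making a rational M\"obius change of variable, we may assume that the variable $w$ lies in $\HH$ and that all the arguments have finite zeros and poles.

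We first move a suitable rational point to infinity. By Lemmas \ref{local} and \ref{weights}(ii) and by \eqref{count}, there are $\alpha$ and $I$ such that
\[
(e^{2\pi iz}-1)\sum_{i:\,\alpha_i=\alpha}R_i(z)\,t_\xi(z,w;g_i,\chi^{(i)})
\]
has a pole in $z$ for a dense set of rational $\xi\in I$. All the terms are holomorphic on $\HH$. We can continue the coefficients of $U$ and $V$ through $\HH$ to a point of $I$, and hence to a nearby rational point $\xi_0\in I$ which is not a zero or pole of any argument. Put $w=\gamma\tau$, where $\gamma\in\mathrm{SL}_2(\Z)$ and $\gamma\infty=\xi_0$.

By \eqref{txi}, this substitution only relabels $\xi$ and multiplies $t_\xi$ by $dw/d\tau$. From now on we use the notation of Section 2 in the variable $\tau$, for all the arguments occurring in \eqref{VZU}. Since $\gamma I_+$ is a one-sided neighbourhood of $\xi_0$,
\begin{equation}\label{haspole}
(e^{2\pi iz}-1)A_{\alpha,I_+,\rho}(z)\quad\text{has a pole for some }\alpha,\rho.
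\end{equation}
The closed-form functions in $U$ and $V$ are now holomorphic at $\tau=\infty$. So $U,V\in\A$ by Lemma \ref{expansion}. Compare coefficients in \eqref{VZU}, starting from the first non-zero coefficient of $V$. It follows that all the $b_n$ lie in one finitely generated extension of $\C$. Let $d$ be its transcendence degree.

Let $K_0$ be the field generated over $\C(\tau)$ by the finitely many functions $(\tau-\alpha)^{z_0}$ and $\log(\tau-\alpha)$, where $\alpha$ runs over the poles of the arguments and $z_0$ over the poles of the $R_i$. It is a differential subfield of the fraction field of $\G$, and contains $u_n$ for all $n\geq1$.

Any $d+1$ of the functions $b_n\omega^n$ with $n\geq1$ are algebraically dependent over $K_0(\omega)$, and their derivatives $u_n\omega^n$ lie in that field. By the Ostrowski-Kolchin theorem, some non-trivial combination $\sum c_nb_n\omega^n$ of them lies in $K_0(\omega)$. As $\omega$ is transcendental over the fraction field of $\G$, each $c_nb_n$ lies in $K_0$. We conclude that $b_n\in K_0$ for all but at most $d$ values of $n\geq1$.

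Take such an $n$ and any $\alpha$. Denote by a tilde the continuation once around $\alpha$ alone; it preserves $K_0$. Since $\re(z_0)>0$, the function $u_n$ is integrable at $\alpha$, and
\[
b_n\omega^n=\int_\alpha^\tau u_n(t)e^{i\kappa_nt}dt-\int_\alpha^{i\infty}u_n(t)e^{i\kappa_nt}dt.
\]
Continuing this identity gives
\[
\tilde b_n\omega^n=-\int_\tau^{i\infty}\tilde u_n(t)e^{i\kappa_nt}dt+\Pi_n,\qquad\Pi_n:=\int_\alpha^{i\infty}(\tilde u_n-u_n)(t)e^{i\kappa_nt}dt.
\]
As in \eqref{bn}, the first integral is $\omega^n$ times an element of $\G$. The transcendence of $\omega$ therefore forces $\Pi_n=0$.

On the other hand, $\int_\alpha^{i\infty}(t-\alpha)^{z-1}e^{i\kappa t}dt=e^{i\kappa\alpha}\Gamma(z)(-i\kappa)^{-z}$. So \eqref{un} gives
\[
\Pi_n=-2\pi\kappa_ne^{i\kappa_n\alpha}\,\widehat B(n),\qquad\text{where}\quad B(t):=\Res\sum_\rho(e^{2\pi iz}-1)A_{\alpha,I_+,\rho}(z)B_\rho(z,t).
\]
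Thus $\widehat B(n)=0$ for all large $n$. It follows that $\int_\R B(t)(\tau-t)^{-2}dt$ is a polynomial in $\omega$, and so is bounded on $\HH$. By the computation in Lemma \ref{boundary}, a jump of $B$ would make this integral unbounded. Hence $B$ has no jumps. For each $\rho$ and each positive $q$ congruent to $\rho_2$, this means that
\[
\Res\,(e^{2\pi iz}-1)A_{\alpha,I_+,\rho}(z)\,q^{-z-1}=0.
\]

The sequences $q^{-z_0}\log^jq$ are linearly independent on an arithmetic progression. Indeed, the dominant terms of a relation would give a non-zero trigonometric polynomial tending to zero along the points $\log q$, whose spacing tends to zero. Therefore $(e^{2\pi iz}-1)A_{\alpha,I_+,\rho}(z)$ has no pole. This contradicts \eqref{haspole}.
\end{proof}

\section{Applications to $\Theta(z,x)$, $\Phi(z,x)$ and $\Phi_k(x)$}

\subsection{The Herglotz-Hurwitz function at positive integers}

\begin{proof}[Proof of Theorem \textup{\ref{integer}}]
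By Theorem \ref{main}(ii), we may assume that the equation has non-zero constant coefficients and satisfies \eqref{critk}. For each pair $(\alpha,\beta)$ among the $(\alpha_i,\beta_i)$, draw one arrow with tail $\alpha$ and head $\beta$. Subtract the conditions \eqref{critk} for the two intervals adjacent to a vertex $e$. By Lemmas \ref{local} and \ref{weights}(i), we get
\[
\sum_{\alpha\to\beta\text{ incident to }e}c_{\alpha\beta}(\rho)(w-\alpha)^{k-1}=0,
\]
where no $c_{\alpha\beta}$ is identically zero. Arrows into $e$ have distinct tails different from $e$, and any $k$ of the polynomials $(w-\alpha)^{k-1}$ are linearly independent. Hence:
\begin{itemize}
\item[(a)] every vertex lies on at least two arrows;
\item[(b)] every head is the head of at least $k$ arrows.
\end{itemize}
By (a) there are at least two heads. So by (b) there are at least $2k$ terms.

If the arguments come from $\mathrm{GL}_2(\Z)$, then the arrows join Farey neighbours. After a substitution in $\mathrm{SL}_2(\Z)$, all the vertices lie in $(0,1)$. A fraction there has exactly two neighbours with smaller denominator, its parents. They are neighbours of each other, and it is their mediant. All its other neighbours have larger denominator.

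Let $e$ be a head with the largest denominator, and let $f\to e$ be an arrow. Suppose that $f$ is not a parent of $e$. Then $f$ has a larger denominator, and so is not a head. By (a) there is a second arrow $f\to e'$. The heads $e$ and $e'$ must be the parents of $f$, and then $e'$ is a parent of $e$. This leaves at most two choices for $f$ besides the two parents of $e$. By (b), $k\leq4$.

We turn to existence. For $k=1$ there is \eqref{two}. For $k=2$, put
\[
D(x):=\sum_{m,n\geq1}\frac1{m(n+mx)^2}=\Phi(2,x)-\frac{\zeta(3)}{x^2}+\frac{\zeta(2)}x,
\]
and let $\Lambda=n(x+1)+lx$. Sum the identity
\[
\frac1{(n+l)\Lambda^2}=\frac{x^2}{n\Lambda^2}+\frac{(x+1)^2}{l\Lambda^2}-\frac1{nl(n+l)}
\]
over $n,l\geq1$. Using Euler's evaluation $\sum_{n,l}1/(nl(n+l))=2\zeta(3)$, we get
\[
D(x)-D(x+1)-\frac{\zeta(3)}{(x+1)^2}=D\left(\frac{x+1}x\right)+D\left(\frac x{x+1}\right)-2\zeta(3).
\]
This is \eqref{four}.

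Now let $k\geq3$ and $x>1$. For positive integral linear forms $u,v$ with $u'v-uv'=\pm1$, put
\[
[u,v]:=(u'v-uv')\sum_{m,n\geq1}(mu+nv)^{-k-1}=-[v,u].
\]
Work modulo rational functions. Splitting the sum at $m=n$ gives $[u,v]=[u,y]+[y,v]$ for $y=u+v$. By antisymmetry the same holds for $y=u-v>0$. By \eqref{der}, the functions
\begin{equation}\label{nine}
\Phi(k,u/v),\qquad-\Phi(k,v/u),\qquad\Phi(k,u/y)-\Phi(k,v/y)
\end{equation}
have derivatives $-k[u,v]$ times $v^{k-1}$, $u^{k-1}$ and $y^{k-1}$ respectively. Since $(x+1)^2+(x-1)^2=2x^2+2$, the six-term combination
\[
2\Phi(3,x)-2\Phi\left(3,\frac1x\right)-\sum_{\pm}\left\{\Phi\left(3,\frac x{x\pm1}\right)-\Phi\left(3,\frac1{x\pm1}\right)\right\}
\]
has a rational derivative, and so is of closed form.

For $k=4$, take $(u,v,y)=(x,1,x-1)$, $(x,x+1,2x+1)$ and $(x+1,1,x+2)$ in \eqref{nine}. This gives nine functions, involving twelve distinct arguments. Their derivatives have the form $P_1\cdot[x,x+1]+P_2\cdot[x+1,1]$, with polynomials $P_1,P_2$ of degree at most $3$. These form a space of dimension at most eight, so a non-trivial combination of the nine is of closed form.
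\end{proof}

\subsection{The decomposition theorem generates all relations}

\begin{proof}[Proof of Corollary \textup{\ref{cor-theta}}]
If $g$ is admissible, then so is $1/g$. Use \eqref{decomp} to eliminate every $\Theta(z,g)$ from a given relation. What remains is a relation among the $\Phi(z,g)$. It is trivial by Theorem \ref{main} in the linear case, and by Theorem \ref{alg} in the polynomial case.

Modulo $\K$, the function \eqref{theta3} equals
\begin{multline*}
\{\Phi(z,x)-\Phi(z,x+1)\}+x^{1-z}\left\{\Phi\left(z,\frac1x\right)-\Phi\left(z,\frac{x+1}x\right)\right\}\\
-(x+1)^{1-z}\left\{\Phi\left(z,\frac1{x+1}\right)+\Phi\left(z,\frac x{x+1}\right)\right\}.
\end{multline*}
Suppose that this lies in $\K$. The space of relations among its six terms is spanned by constant vectors, and $1$, $x^{1-z}$, $(x+1)^{1-z}$ are linearly independent over $\C$ for $z\neq1$. So each brace lies in $\K$. The first brace then gives a two-term equation, contrary to Theorems \ref{main} and \ref{integer}.
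\end{proof}

For primitive characters and $z\notin\N$, the same elimination shows that \cite[Theorem 1.4]{DSS} generates all the relations between the integrals $J_{r,\chi_1,\chi_2}$ and the twisted double series. In this case Theorem \ref{main} also excludes a relation between $J_{r,\chi_1,\chi_2}$ and $\Phi$, which was asked for in \cite[Section 6]{DSS}.

\subsection{The Ishibashi functions}

For $\re(z)>1$ we have
\[
\Phi_x(z,x):=\partial_x\Phi(z,x)=\zeta(z)x^{-z}-z\sum_{m\geq1,\,n\geq0}(mx+n)^{-z-1}.
\]
Separating $n\geq m$ from $n<m$ and continuing in $z$, we recover the relation behind \cite[Theorem 3.8]{DSS}:
\begin{equation}\label{der3}
\Phi_x(z,x)-\Phi_x(z,x+1)-(x+1)^{-z-1}\Phi_x\left(z,\frac x{x+1}\right)=\zeta(z)\frac{x^{1-z}-(x+1)^{1-z}}{x+1}.
\end{equation}

\begin{proof}[Proof of Corollary \textup{\ref{cor-ishi}}]
Part (i) follows from \eqref{ishi} and Theorem \ref{main}.

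By \eqref{decomp} and \eqref{ishi}, for $k\geq1$ the difference
\[
\theta_k(x)-\frac{(-1)^{k+1}}{(k+1)!}\left(\Phi_{k+1}(x)+\Phi_{k+1}\left(\frac1x\right)\right)
\]
is a $\K$-linear combination of $1,\Phi_1(1/x),\dots,\Phi_k(1/x)$. So the $\theta_k$ are algebraically independent by Theorem \ref{alg}. It is shown in \cite[Section 2.2]{DSS} that
\[
(z-1)I(z,x)=\Theta(z,x)-\Theta(z,1)+(x^{1-z}-1)\left(\frac{\Gamma'(z-1)}{\Gamma(z-1)}\zeta(z)+\zeta'(z)\right)-x^{1-z}\zeta(z)\log x.
\]
Hence $L_{k-1}^*/(k-1)!-\theta_k$ is a polynomial in $\log x$. This proves (ii).

For (iii), let $P_j$ and $Q_j$ be the $j$th derivatives at $z=1$ of $\Phi_x(z,x+1)$ and $\Phi_x(z,x/(x+1))$. The two arguments are negative on disjoint intervals. Expand $P_j$ and $Q_j$ by \eqref{key}, in a suitable variable $w$. Each involves only the intervals belonging to its own argument. It contains $\partial_z^jE_{I,\rho}$ with a non-zero coefficient, and no higher $z$-derivative. By Proposition \ref{free}, the functions $1,P_0,Q_0,P_1,Q_1,\dots$ are linearly independent over $\K$.

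Now $\Phi_k'(x+1)$ and $\Phi_k'(x/(x+1))$ are non-zero multiples of $P_{k-1}$ and $Q_{k-1}$. By \eqref{der3}, $\Phi_k'(x)$ contains $Q_{k-2}$ with a coefficient which is a non-zero multiple of $(x+1)^{-2}\log(x+1)$. This proves (iii).
\end{proof}

\section{Concluding remarks}

\noindent
(1) A three-term identity for $\Phi(z,x)$ does exist if an integral of $\Phi$ is admitted. Let $U(t):=\Phi(z,t/(t+1))-\Phi(z,1)$, which is $O(1/t)$ as $t\to\infty$. Integrate \eqref{der3} from $x>0$ to $\infty$, treating the third term by parts. For $\re(z)>0$ this gives
\[
\Phi(z,x)-\Phi(z,x+1)-(x+1)^{1-z}U(x)=\zeta(z)\int_x^\infty\frac{(t+1)^{1-z}-t^{1-z}}{t+1}\,dt+(1-z)\int_x^\infty\frac{U(t)\,dt}{(t+1)^z}.
\]
At $z=1$ it becomes \eqref{three}. For every other $z$, Theorems \ref{main} and \ref{integer} show that the last integral has no closed form.

\medskip\noindent
(2) The positivity of the arguments cannot simply be dropped. For $x\in\HH$ and $\re(z)>1$,
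\[
\Phi(z,x)+e^{-\pi iz}\Phi(z,-x)\equiv\sum_{m\geq1}\sum_{n\in\Z}\frac1{m(n+mx)^z}.
\]
The right side has period $1$, which gives a relation with the arguments $\pm x$ and $\pm(x+1)$.

\medskip\noindent
(3) Theorem \ref{main} allows algebraic arguments, but we have proved Theorem \ref{alg} only for rational M\"obius arguments. We expect algebraic independence over $\K$ in general. The proof in Section \ref{algebraic} needs a boundary point at which all the singular arguments are rational, and such a point need not exist.

\medskip\noindent
(4) For given arguments, \eqref{critk} decides whether $\Phi(k,x)$ satisfies an equation. We have not determined for which $k\geq5$ there is an equation for $\Phi(k,x)$ alone when arbitrary rational M\"obius arguments are allowed.

\end{document}
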